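\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\scA}{\mathcal{A}}
\newcommand{\scE}{\mathcal{E}}
\newcommand{\scO}{\mathcal{O}}
\newcommand{\scT}{\mathcal{T}}
\newcommand{\scU}{\mathcal{U}}
\newcommand{\scV}{\mathcal{V}}
\newcommand{\frS}{\mathfrak{S}}
\newcommand{\pt}{[\mathrm{pt}]}
\newcommand{\Db}{D^b\operatorname{coh}}
\newcommand{\Dl}{D_{\mathrm{left}}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\diag}{diag}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Stokes Matrix of a Cubic Surface\\ from Its Twenty-Seven Lines}
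\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an elementary proof of Ueda's theorem that the Stokes matrix for the quantum cohomology of a smooth cubic surface is the Euler matrix of a full exceptional collection. At a point with symmetry group $(\frS_3)^3$, the quantum differential equation is the direct sum of that of $\bP^2$ and six scalar equations. The only curves to be counted are the twenty-seven lines, and mirror symmetry is not used.
\end{abstract}

\section{Introduction}

Every smooth cubic surface $X \subset \bP^3$ contains six disjoint lines $E_1, \dots, E_6$, whose contraction is a morphism $\phi : X \to \bP^2$. Write $H$ for the pull-back of the class of a line, and
$$
 c = c_1(TX) = 3H - E_1 - \dots - E_6
$$
for the class of a plane section. The Poincar\'e pairing on $H^*(X;\bC)$ is denoted by $g$, or by a dot on $H^2$, and is used to identify $H_2$ with $H^2$.

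The genus-zero Gromov--Witten invariants attach to each $t \in H^2(X;\bC)$ a commutative associative product $\circ$ on $H^*(X;\bC)$ with unit $1$:
\begin{equation} \label{eq:product}
 g(x \circ y, z) = \sum_{d \in H_2(X;\bZ)} \langle x, y, z \rangle_{0,d} \, q^d,
 \qquad q^d = e^{t \cdot d}.
\end{equation}
The sum is finite because $c$ is ample. With this product comes the quantum differential equation
\begin{equation} \label{eq:qde}
 \hbar \frac{dY}{d\hbar} + \frac{1}{\hbar} \scU Y - \scV Y = 0,
\end{equation}
where $\scU x = c \circ x$, and $\scV$ acts on $H^0$, $H^2$, $H^4$ by $1$, $0$, $-1$. When the product is semisimple, the irregular singularity at $\hbar = 0$ is described by a Stokes matrix. Dubrovin \cite{Dubrovin_ICM}, following Kontsevich and Zaslow \cite{Zaslow}, predicted its value.

\begin{conjecture} \label{conj}
A smooth projective variety has generically semisimple quantum cohomology exactly when its bounded derived category of coherent sheaves has a full exceptional collection. When this happens, the collection $(\scE_i)_{i=1}^N$ can be chosen so that the Stokes matrix is
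\begin{equation} \label{eq:conj}
 S_{ij} = \chi(\scE_i, \scE_j) := \sum_k (-1)^k \dim \Ext^k(\scE_i, \scE_j).
\end{equation}
\end{conjecture}

\begin{definition}
A sequence $(\scE_i)_{i=1}^N$ is an \emph{exceptional collection} if $\Ext^*(\scE_i, \scE_i) = \bC$ for all $i$ and $\Ext^*(\scE_i, \scE_j) = 0$ for $i > j$. It is \emph{full} if it generates the triangulated category.
\end{definition}

Early cases of the conjecture were projective spaces \cite{Dubrovin_PT}, \cite{Guzzetti} and Grassmannians \cite{Ueda_Gr}. Semisimplicity for del Pezzo surfaces is due to Bayer and Manin \cite{Bayer-Manin}. Our subject is the following theorem of Ueda \cite{Ueda_cubic}.

\begin{theorem} \label{th:main}
Every smooth cubic surface satisfies Conjecture \ref{conj}.
\end{theorem}

Ueda degenerates $X$ to a toric surface, represents the solutions of (\ref{eq:qde}) by oscillatory integrals through Givental's mirror theorem, and then uses Picard--Lefschetz theory and the McKay correspondence. A second proof follows from the work of Hu, Ke, Li and Su \cite{HKLS}, who establish the stronger Gamma conjecture II for all del Pezzo surfaces. They start from Gamma conjecture I for these surfaces and carry it along a path in $H^2$, controlling the spectrum of $\scU$ by Perron--Frobenius estimates and Puiseux expansions. Their result also determines the central connection matrix, which is not part of Conjecture \ref{conj} and is not treated here.

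Our proof needs no formula for the solutions of (\ref{eq:qde}) other than the exponential function. We choose a point $\tau$ at which the subgroup $(\frS_3)^3$ of the Weyl group of type $E_6$ acts on the quantum cohomology ring. Schur's lemma and a sum over the lines show that this ring is semisimple, and that (\ref{eq:qde}) splits into the equation of $\bP^2$ and six scalar equations. Rewriting the solutions in the basis of idempotents turns the Stokes matrix of $\bP^2$ into that of $X$:
\begin{equation} \label{eq:answer}
 \begin{pmatrix} 1 & 3 & 6 \\ 0 & 1 & 3 \\ 0 & 0 & 1 \end{pmatrix}
 \quad \text{becomes} \quad
 S_X = \begin{pmatrix} I & J & 2J \\ 0 & I & J \\ 0 & 0 & I \end{pmatrix}.
\end{equation}
Here $I$ is the $3 \times 3$ identity matrix and $J$ is the $3 \times 3$ matrix of ones. By Riemann--Roch, $S_X$ is also the Euler matrix of nine line bundles on $X$.

The choice of $\tau$ was suggested by the Laurent polynomial in \cite{Ueda_cubic}, whose nine critical points lie over three critical values. The use of the Weyl group to compute $\scU$ follows \cite{Bayer-Manin}. Semisimple points fixed by a finite group of automorphisms are studied in \cite{Wuebben}. The line bundles form a three-block collection of Karpov and Nogin \cite{Karpov-Nogin}. The new ingredient is the splitting at $\tau$, in Propositions \ref{pr:ring} and \ref{pr:split}. Our lemmas are known in substance, and we include their short proofs.

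\section{Semisimple points and Stokes matrix} \label{sc:stokes}

This section fixes conventions and recalls the general theory from \cite[Lectures 3 and 4]{Dubrovin_PT}.

Consider (\ref{eq:qde}) on any vector space with a non-degenerate symmetric form $g$, for which $\scU$ is self-adjoint and $\scV$ is skew-adjoint. Solutions are taken on the universal cover of $\bC^\times$. Differentiation shows that for two solutions the pairing
$$
 [Y, Y') = g\bigl(Y(e^{-\pi \sqrt{-1}} \hbar), Y'(\hbar)\bigr)
$$
does not depend on $\hbar$.

\begin{definition}
Let $(f_i)_{i=1}^N$ be an orthonormal basis with $\scU f_i = u_i f_i$. A \emph{Stokes basis} for $(f_i)$ is a sequence of solutions $(Y_i)$ such that $e^{-u_i/\hbar} Y_i(\hbar) \to f_i$ as $\hbar \to 0$ in the half-plane $\Dl = \{ \pi/2 \le \arg \hbar \le 3\pi/2 \}$.
\end{definition}

Suppose that
\begin{equation} \label{eq:order}
 \Im u_1 > \dots > \Im u_N,
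\end{equation}
so that the imaginary axis is an admissible line in Dubrovin's sense. By \cite[Theorem 4.2]{Dubrovin_PT}, there is then a unique Stokes basis $(Y_i)$, and a unique basis of solutions $(Y_i')$ with the same asymptotics in the closed right half-plane. The \emph{Stokes matrix} is defined by $Y_j = \sum_i Y_i' S_{ij}$ on the negative imaginary axis.

\begin{lemma} \label{lm:gram}
Under (\ref{eq:order}), we have $S_{ij} = [Y_i, Y_j)$. This number is $1$ for $i = j$ and $0$ for $i > j$.
\end{lemma}

\begin{proof}
On the right half-plane, the constant $g(Y_i(-\hbar), Y_j'(\hbar))$ has the form $e^{(u_j - u_i)/\hbar}(\delta_{ij} + o(1))$. For $i \ne j$ the exponential tends to zero along one half of the imaginary axis. Hence the constant is $\delta_{ij}$, and the formula for $S_{ij}$ follows. On the negative imaginary axis $[Y_i, Y_j)$ has the same form, and there the exponential tends to zero for $i > j$.
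\end{proof}

Now return to $X$. Near a semisimple point $t \in H^2(X;\bC)$, the primitive idempotents $e_i$ and the eigenvalues $u_i$ defined by $\scU e_i = u_i e_i$ are holomorphic in $t$. The Stokes matrix of the quantum cohomology is the one for the orthonormal basis $f_i = g(e_i, e_i)^{-1/2} e_i$. The $u_i$ are the canonical coordinates, so that
\begin{equation} \label{eq:canonical}
 \partial_\gamma u_i = \gamma_i \qquad \text{for } \gamma = \textstyle\sum_i \gamma_i e_i \in H^2(X;\bC).
\end{equation}
Indeed, the Divisor and Degree Axioms give $\partial_\gamma \scU = (\gamma \circ) + [\scV, \gamma \circ]$, and (\ref{eq:canonical}) is the diagonal part of this identity.

By Dubrovin's isomonodromy theorem, $S$ is locally constant in $t$ while (\ref{eq:order}) holds. Other choices of the point, the admissible line and the square roots change $S$ by the action of the braid group and by signs. Mutations and shifts of a full exceptional collection change its Euler matrix in the same way; see \cite{Bondal} and \cite[Section 4]{GGI}. It is therefore enough to prove (\ref{eq:conj}) for one choice.

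Any point of $H^2(X;\bC)$ satisfying (\ref{eq:order}) may be used for this purpose. Replacing $t$ by $t - rc$ with $r$ real replaces $\scU$ by $e^{-r} e^{-r\scV} \scU e^{r\scV}$, which does not change $S$. For large $r$ the new point is near the large radius limit, where the full Gromov--Witten potential converges \cite[Corollary 5.9]{Iritani}.

\section{Gromov--Witten invariants and the Weyl group} \label{sc:weyl}

A \emph{root} is a class $\alpha \in H^2(X;\bZ)$ with $\alpha \cdot c = 0$ and $\alpha \cdot \alpha = -2$. It defines a reflection $\sigma x = x + g(x, \alpha) \alpha$ of $H^*(X;\bC)$. We use two standard facts.
\begin{itemize}
\item For every such reflection, $\langle \sigma x, \sigma y, \sigma z \rangle_{0, \sigma d} = \langle x, y, z \rangle_{0,d}$. This is a consequence of deformation invariance; see \cite{GP} and \cite[3.3]{Bayer-Manin}.
\item For $x, y, z \in H^2(X;\bC)$,
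\begin{equation} \label{eq:lines}
 g(x \circ y, z) = \sum_{\ell} (x \cdot \ell)(y \cdot \ell)(z \cdot \ell) \, q^\ell,
\end{equation}
where $\ell$ runs over the twenty-seven lines. Indeed, only classes with $c \cdot d = 1$ contribute to (\ref{eq:product}), and each line is a $(-1)$-curve and counts once.
\end{itemize}

Consider the three planes
\begin{align*}
 R_1 &= \langle E_1 - E_2, \ E_2 - E_3 \rangle, \\
 R_2 &= \langle E_4 - E_5, \ E_5 - E_6 \rangle, \\
 R_3 &= \langle H - E_1 - E_2 - E_3, \ H - E_4 - E_5 - E_6 \rangle,
\end{align*}
and let $\alpha_a$ be the first root listed for $R_a$. With $B = \langle 1, c, \pt \rangle$, they give an orthogonal decomposition
\begin{equation} \label{eq:decomposition}
 H^*(X;\bC) = B \oplus R_1 \oplus R_2 \oplus R_3.
\end{equation}
The reflections in the six listed roots generate a group $G = (\frS_3)^3$. Its $a$-th factor acts on $R_a$ by the two-dimensional irreducible representation, and trivially on the other summands.

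Put $\omega = e^{2\pi\sqrt{-1}/3}$ and
$$
 \tau = -\frac{2\pi\sqrt{-1}}{3} (E_4 + E_5 + E_6).
$$
At $t = \tau$ we have $q^H = q^{E_1} = q^{E_2} = q^{E_3} = 1$ and $q^{E_4} = q^{E_5} = q^{E_6} = \omega$. Thus $q^\alpha = 1$ for each of the six roots, and $q^{\sigma d} = q^d$ for all $\sigma \in G$. By (\ref{eq:product}), $G$ acts on the quantum cohomology at $\tau$ by ring automorphisms. It fixes $c$, so it commutes with $\scU$.

\begin{proposition} \label{pr:ring}
Put $(v_1, v_2, v_3) = (3\omega, 3, 3\omega^2)$. The following hold at $\tau$.
\begin{enumerate}
\item[(i)] $\scU$ acts on $R_a$ as the scalar $v_a$.
\item[(ii)] $\scU$ acts on $B$ by $1 \mapsto c \mapsto 3\pt \mapsto 27$.
\item[(iii)] The ring is semisimple. Its primitive idempotents can be labelled $e_{aj}$, $1 \le a, j \le 3$, so that $\scU e_{aj} = v_a e_{aj}$. For each $a$, the group $G$ permutes $e_{a1}, e_{a2}, e_{a3}$ transitively, their sum $e_a$ lies in $B$, and their differences span $R_a$.
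\end{enumerate}
\end{proposition}

\begin{proof}
(i) By Schur's lemma, $\scU$ preserves (\ref{eq:decomposition}) and is a scalar on each $R_a$. By (\ref{eq:lines}), this scalar is
$$
 \frac{g(c \circ \alpha_a, \alpha_a)}{g(\alpha_a, \alpha_a)}
  = -\frac{1}{2} \sum_\ell (\alpha_a \cdot \ell)^2 q^\ell.
$$
The table lists the lines, with $i, j \in \{1,2,3\}$ and $k, l \in \{4,5,6\}$ distinct. Its last three columns count the lines with $\alpha_a \cdot \ell = \pm 1$. All the others have $\alpha_a \cdot \ell = 0$.
$$
\begin{array}{l|c|c|ccc}
 \ell & \text{number} & q^\ell & \alpha_1 & \alpha_2 & \alpha_3 \\ \hline
 E_i           & 3 & 1        & 2 & 0 & 3 \\
 H - E_i - E_j & 3 & 1        & 2 & 0 & 3 \\
 c - H + E_i   & 3 & 1        & 2 & 0 & 0 \\
 E_k           & 3 & \omega   & 0 & 2 & 0 \\
 H - E_k - E_l & 3 & \omega   & 0 & 2 & 3 \\
 c - H + E_k   & 3 & \omega   & 0 & 2 & 3 \\
 H - E_i - E_k & 9 & \omega^2 & 6 & 6 & 0
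\end{array}
$$
The three scalars are $-3(1 + \omega^2) = v_1$, $-3(\omega + \omega^2) = v_2$ and $-3(1 + \omega) = v_3$.

(ii) Let $b_a \in B$ be the average of $\alpha_a \circ \alpha_a$ over $G$. Associativity and (i) give $\scU b_a = v_a b_a$. Moreover $b_a \ne 0$, since $g(b_a, 1) = g(\alpha_a, \alpha_a) = -2$. Hence $\scU|_B$ has characteristic polynomial $\lambda^3 - 27$. On the other hand, $\scU 1 = c$ and $\scU$ is self-adjoint, so its matrix in the basis $(1, c, 3\pt)$ has the form
$$
 \begin{pmatrix} 0 & y & z \\ 1 & x & y \\ 0 & 1 & 0 \end{pmatrix},
$$
with characteristic polynomial $\lambda^3 - x\lambda^2 - 2y\lambda - z$. Thus $x = y = 0$ and $z = 27$.

(iii) The eigenspaces $A_a = \bC b_a \oplus R_a$ of multiplication by $c$ are ideals, and the ring is their product. The unit $e_a$ of $A_a$ is $G$-invariant, so it spans $\bC b_a$. The nilradical of $A_a$ is a subrepresentation not containing $e_a$, hence is $0$ or $R_a$. If it were $R_a$, then $\alpha_a \circ \alpha_a$ would lie in $R_a$ and its average $b_a$ would vanish. Therefore $A_a \cong \bC^3$ as a ring. The $a$-th factor of $G$ acts faithfully on $A_a$, so it acts as the full permutation group of the three primitive idempotents. Their differences span the unique two-dimensional subrepresentation, which is $R_a$.
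\end{proof}

\section{Splitting of the differential equation} \label{sc:split}

We stay at the point $\tau$. The operator $\scV$ preserves $B$ and kills each $R_a$, so (\ref{eq:qde}) splits along (\ref{eq:decomposition}). The solutions with values in $R_a$ are simply $e^{v_a/\hbar} r$ for $r \in R_a$.

By Proposition \ref{pr:ring} (ii), the equation on $B$ is the quantum differential equation of $\bP^2$. The vectors $f_a = g(e_a, e_a)^{-1/2} e_a$ form an orthonormal eigenbasis of $B$, and $\Im v_1 > \Im v_2 > \Im v_3$. Let $(y_1, y_2, y_3)$ be its Stokes basis. The next lemma is Dubrovin's computation for $\bP^2$ \cite{Dubrovin_PT}. The idea of deriving it from cyclic symmetry and unipotent monodromy goes back to Cecotti and Vafa \cite{Cecotti-Vafa}; see also \cite{Guzzetti}, \cite{CMvdP}.

\begin{lemma} \label{lm:plane}
For suitable signs of $f_1, f_2, f_3$, we have $[y_a, y_b) = p(b-a)$, where $p(n) = (n+1)(n+2)/2$.
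\end{lemma}

\begin{proof}
Put $\theta = \hbar \, d/d\hbar$. In the basis $(1, c, 3\pt)$, the solutions are the vectors $(\hbar \theta^2 F, -\theta F, F/\hbar)$ with $\theta^3 F = -27 \hbar^{-3} F$. In the variable $\zeta = \hbar^{-3}$ this equation reads
$$
 \Bigl( \zeta \frac{d}{d\zeta} \Bigr)^3 F = \zeta F.
$$
Its exponents at the regular singular point $\zeta = 0$ are $0, 0, 0$. Hence the monodromy $T : F(\hbar) \mapsto F(\omega \hbar)$ satisfies $(T-1)^3 = 0$. Here multiplication by $\omega$ increases $\arg \hbar$ by $2\pi/3$. On vectors,
$$
 (Ty)(\hbar) = \Omega \, y(\omega \hbar), \qquad \Omega = \diag(\omega^{-1}, 1, \omega).
$$
Since $\Omega$ preserves $g$, the operator $T$ preserves $[\ ,\ )$.

For $\pi/2 \le \arg \hbar \le 5\pi/6$, both $\hbar$ and $\omega\hbar$ lie in $\Dl$, so that
$$
 Ty_a = e^{v_{a+1}/\hbar} (\Omega f_a + o(1)), \qquad a = 1, 2.
$$
Among the three numbers $\Re(v_b/\hbar)$, the one with $b = 2$ is strictly smallest on the ray $\arg \hbar = 5\pi/6$. A solution that is $O(e^{v_2/\hbar})$ on this ray is thus a multiple of $y_2$, and this applies to $Ty_1$. On the ray $\arg \hbar = \pi/2$ the one with $b = 3$ is strictly smallest, so $Ty_2$ is a multiple of $y_3$. Both factors are $\pm 1$, because $\Omega f_a$ and $f_{a+1}$ are unit vectors. Choose the signs of $f_2$ and $f_3$ so that $y_a = T^{a-1} y_1$.

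Then $[y_a, y_b) = P(b-a)$, where $P(n) = [y_1, T^n y_1)$. Since $(T-1)^3 = 0$, the function $P$ on $\bZ$ is a polynomial of degree at most two. Lemma \ref{lm:gram} gives $P(0) = 1$ and $P(-1) = P(-2) = 0$. Hence $P = p$.
\end{proof}

Fix these signs. By Proposition \ref{pr:ring} (iii), $g(e_{aj}, e_{aj}) = g(e_a, e_a)/3$ for each $j$. We may therefore choose the normalized idempotents $f_{aj}$ so that $f_{a1} + f_{a2} + f_{a3} = \sqrt{3} f_a$. Then
$$
 f_{aj} = \frac{1}{\sqrt{3}} f_a + r_{aj}, \qquad
 r_{aj} \in R_a, \qquad
 g(r_{aj}, r_{ak}) = \delta_{jk} - \frac{1}{3}.
$$
From now on the pairs $(a,j)$ are ordered lexicographically.

\begin{proposition} \label{pr:split}
The solutions
$$
 Y_{aj} = \frac{1}{\sqrt{3}} \, y_a + e^{v_a/\hbar} r_{aj}
$$
form a Stokes basis for $(f_{aj})$, and the matrix of their pairings is the matrix $S_X$ in (\ref{eq:answer}).
\end{proposition}

\begin{proof}
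We have $e^{-v_a/\hbar} Y_{aj} \to f_a/\sqrt{3} + r_{aj} = f_{aj}$ in $\Dl$. Since (\ref{eq:decomposition}) is orthogonal,
$$
 [Y_{aj}, Y_{bk}) = \frac{1}{3} \, p(b-a) + \delta_{ab} \Bigl( \delta_{jk} - \frac{1}{3} \Bigr).
$$
This is $0$ for $b < a$, and is $\delta_{jk}$, $1$, $2$ for $b - a = 0$, $1$, $2$.
\end{proof}

\section{Separation of canonical coordinates} \label{sc:separation}

The canonical coordinates at $\tau$ coincide in triples, so we move to a nearby point where (\ref{eq:order}) holds. That this does not affect the result is a case of general theorems \cite[Sections 2.5 and 2.6]{GGI}, \cite{CDG}. We give a direct argument by Levinson's integral equation \cite{Levinson}.

The class $\gamma = \sqrt{-1} \sum_a (e_{a1} - e_{a3})$ lies in $R_1 \oplus R_2 \oplus R_3 \subset H^2(X;\bC)$. By (\ref{eq:canonical}), the canonical coordinates at $\tau + s\gamma$ are
\begin{equation} \label{eq:perturbed}
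 u_{aj}(s) = v_a + \sqrt{-1} \, (2-j) s + O(s^2).
\end{equation}
For a small $s_0 > 0$, the points with $0 < s \le s_0$ are thus semisimple and satisfy (\ref{eq:order}). We continue the $f_{aj}$ holomorphically in $s$.

\begin{lemma} \label{lm:limit}
For $0 < s \le s_0$, the Stokes matrix at $\tau + s\gamma$ is $S_X$.
\end{lemma}

\begin{proof}
This Stokes matrix does not depend on $s$. By Lemma \ref{lm:gram}, it suffices to show that the Stokes basis tends to that of Proposition \ref{pr:split} as $s \to 0$.

Let $m, n$ range over the nine pairs. In the basis $(f_m(s))$, the operators $\scU$ and $\scV$ become $U = \diag(u_m)$ and a skew-symmetric matrix $V$. Put $\Gamma_{mn} = V_{mn}/(u_m - u_n)$ for $m \ne n$ and $\Gamma_{mm} = 0$, so that $[U, \Gamma] = V$. The matrix $\Gamma$ is holomorphic at $s = 0$. Indeed, a denominator vanishes there only if $m = (a,j)$ and $n = (a,k)$. Its zero is then simple by (\ref{eq:perturbed}), while $V_{mn}(0) = g(f_a, \scV f_a)/3 = 0$.

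For $0 \le s \le s_0$, let $\Phi_s$ be the matrix whose columns are the Stokes basis, taken from Proposition \ref{pr:split} when $s = 0$. Set $w = 1/\hbar$ and write $\Phi_s = (1 + \Gamma/w) Z e^{wU}$. Then (\ref{eq:qde}) becomes
$$
 \frac{dZ}{dw} = [U, Z] + MZ, \qquad
 M = w^{-2} (1 + \Gamma/w)^{-1} (1 - V) \Gamma.
$$
Let $\| \cdot \|$ be the sum of the absolute values of the entries. Choose $\rho$ so large that on the line $\Lambda = \{ \Re w = -\rho \}$ the matrix $1 + \Gamma/w$ is invertible and $\int_\Lambda \sup_s \| M \| \, |dw| \le 1/2$. Since $Z \to 1$ at both ends of $\Lambda$,
$$
 Z_{mn}(w) = \delta_{mn} + \int^w e^{(u_m - u_n)(w - w')} (MZ)_{mn}(w') \, dw'.
$$
Here the integral runs along $\Lambda$, from the lower end if $m \le n$ and from the upper end if $m > n$. With this choice the exponential has modulus at most $1$ for every $s \in [0, s_0]$.

Thus $Z = 1 + K_s Z$, where $K_s$ has norm at most $1/2$ on bounded continuous functions on $\Lambda$, and $Z = \sum_{k \ge 0} K_s^k 1$ uniformly in $s$ and $w$. For each $w$, every term is continuous in $s$, by induction and dominated convergence. Hence $\Phi_s$ is continuous in $s$ at $\hbar = -1/\rho$. Continuity at every other $\hbar$ follows from the differential equation.
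\end{proof}

\section{Derived category of the cubic surface} \label{sc:derived}

Let $\scE_{aj} = \scO_X(L_{aj})$, where
$$
 (L_{aj}) =
 \begin{pmatrix}
  E_1 & E_2 & E_3 \\
  H - E_4 & H - E_5 & H - E_6 \\
  H & 2H - E_4 - E_5 - E_6 & c
 \end{pmatrix}.
$$
This is a three-block collection of the kind constructed in \cite[Section 4]{Karpov-Nogin}.

\begin{lemma} \label{lm:collection}
The sequence $(\scE_{aj})$ is a full exceptional collection in $\Db X$ with Euler matrix $S_X$.
\end{lemma}

\begin{proof}
Line bundles on a rational surface are exceptional. For $(a,j) < (b,k)$, put $C = L_{bk} - L_{aj}$ and $m = b - a$. If $m = 0$, then $C$ is a root. If $m = 1$, it is the class of a line. If $m = 2$, it is one of $H - E_j$, $2H - E_j - E_4 - E_5 - E_6$ and $c - E_j$. In all cases $c \cdot C = m$ and $C \cdot C = m - 2$, so Riemann--Roch gives
$$
 \chi(\scO_X(C)) = m, \qquad \chi(\scO_X(-C)) = 0.
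$$
Hence the Euler matrix is $S_X$. The classes $-C$ and $C - c$ are non-zero and have non-positive degree with respect to the ample class $c$, so neither is effective. By Serre duality, both $H^0$ and $H^2$ of $\scO_X(-C)$ vanish, and then so does $H^1$. The collection is therefore exceptional.

Let $\scA$ be the triangulated subcategory generated by the first eight bundles, and $\scT$ the one generated by $\scA$ and $\scO_X$. Then $\scT$ contains the cokernels $\scO_{E_i}(-1)$ of $\scO_X \to \scO_X(E_i)$ for $i \le 3$, and the cokernels $\scO_{E_k}$ of $\scO_X(H - E_k) \to \scO_X(H)$ for $k \ge 4$. It also contains $\scO_X(2H)$, which is an extension of $\scO_{E_4} \oplus \scO_{E_5} \oplus \scO_{E_6}$ by $\scE_{32}$. Since $\scO, \scO(1), \scO(2)$ generate $\Db \bP^2$ \cite{Beilinson}, $\scT$ contains $L\phi^* \Db \bP^2$. The cohomology sheaves of $L\phi^* \scO_{\phi(E_k)}$ are $\scO_{E_k}$ and $\scO_{E_k}(-1)$, so $\scT$ contains all six sheaves $\scO_{E_i}(-1)$. By Orlov's blow-up formula \cite{Orlov}, these sheaves and $L\phi^* \Db \bP^2$ generate $\Db X$. Thus $\scT = \Db X$.

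By Serre duality, the left and right orthogonals of $\scA$ are related by ${}^\perp\!\scA = \scA^\perp \otimes \scO_X(c)$. As $\scE_{33} = \scO_X(c)$ lies in ${}^\perp\!\scA$, the sheaf $\scO_X$ lies in $\scA^\perp$, and it generates $\scA^\perp$ because $\scT = \Db X$. Hence $\scE_{33}$ generates ${}^\perp\!\scA$. A subcategory generated by an exceptional collection is admissible \cite{Bondal}, so $\scA$ and ${}^\perp\!\scA$ together generate $\Db X$.
\end{proof}

The quantum cohomology of $X$ is semisimple at $\tau$ by Proposition \ref{pr:ring}, hence generically, and $\Db X$ has a full exceptional collection by Lemma \ref{lm:collection}. By Lemmas \ref{lm:limit} and \ref{lm:collection}, both sides of (\ref{eq:conj}) equal $S_X$. This proves Theorem \ref{th:main}.

\end{document}
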